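\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\EPTsum}{\mathsf{EPT\text{-}sum}}

\title{A Short Proof of the Tight Bound on Balanced Cuts for Minimum Average Search Time in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The EPT-sum of a vertex-weighted tree measures the smallest average number of edge queries needed to locate a hidden vertex. The balanced cut algorithm always queries an edge that divides the remaining weight as evenly as possible. In 2024, H{\o}gemo proved that this gives a 1.5-approximation, as conjectured by Cicalese et al. His proof transforms an optimal search strategy into the balanced one through seven kinds of local modification.

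In this paper we give a short proof of the same theorem, with no case analysis. Each cut made by the algorithm costs the weight of its heavy side plus the weight of its light side. The heavy sides add up to at most the optimum. The light sides add up to at most half the entropy of the weights, and hence to at most half the optimum.
\end{abstract}

\section{Introduction}

How to search an ordered set when some elements are more likely than others is a classical question. For totally ordered sets, optimal strategies can be computed efficiently \cite{HT71,Knu71}. The next natural case is that of posets whose Hasse diagram is a tree. Here a vertex of the tree is hidden, and a query to an edge reveals on which side of that edge it lies. Minimizing the average number of queries in this model is NP-hard \cite{CJLM11}, so it is of interest to understand how well simple strategies perform.

\subsection{EPT's and Balanced Cuts}

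A search strategy for a tree $G$ can be drawn as a binary decision tree, called an \emph{edge partition tree} or EPT. Its cost is the weighted sum of the depths of its leaves, and the least possible cost is the \emph{EPT-sum} of $G$ \cite{HBBPT21}. The \emph{balanced cut algorithm} builds an EPT by cutting an edge whose heavier side is as light as possible, and then recursing on both sides.

Cicalese, Jacobs, Laber and Molinaro showed that the approximation ratio of this algorithm is at most 2 \cite{CJLM11}, and later that it lies between 1.5 and the golden ratio \cite{CJLM14}. H{\o}gemo \cite{Hog24} closed the gap by proving the upper bound 1.5. To our knowledge his is the only earlier proof of that bound; see \cite{Szy26} for a recent overview of the area. It subdivides edges of an optimal EPT to obtain an \emph{augmented tree}, and then rebuilds this tree step by step into the output of the algorithm. Showing that no step raises the cost takes seven cases, one of which has four subcases, and a further argument shows that the process ends.

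In this paper we replace that process by two inequalities about a single cut. Let a balanced edge split $G$ into a heavy side $X$ and a light side $Y$. The algorithm pays $w(X)+w(Y)$ for the cut, where $w$ denotes total weight. We show that in passing from $G$ to $X$ and $Y$,
\begin{itemize}
\item the EPT-sum drops by at least $w(X)$, and
\item the entropy drops by at least $2w(Y)$.
\end{itemize}
The algorithm therefore pays at most the EPT-sum plus half the entropy. As the entropy is itself at most the EPT-sum, the ratio 1.5 follows.

\subsection{Related Techniques}

Our tools have been used before. Restricting an optimal strategy to the two sides of a greedy cut is the method of Cicalese et al.~\cite{CJLM11,CJLM14}, and it appears as \emph{splitting} in \cite{Hog24}. Berendsohn, Golinsky, Kaplan and Kozma \cite{BGKK23} prove that centroid trees give a 2-approximation for vertex queries by bounding the drop in the optimum in this way. Our Lemma~\ref{lem:heavy} is a statement of the same kind, and a form of it may be implicit in the analyses of Cicalese et al.

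The entropy lower bound is due to Shannon \cite{Sha48}. Distributing the entropy over the nodes of a decision tree is standard in the study of weight-balanced trees \cite{Hor77} and greedy decision trees \cite{LLM20}, and we claim no novelty for Lemma~\ref{lem:light}. The idea that the extra one half should come from light sides is present in H{\o}gemo's augmented tree, which counts the lighter child of every node of the \emph{optimal} EPT twice.

Our contribution is to separate the light sides from the heavy sides in the EPT built by the \emph{algorithm}, and to charge them to two different lower bounds. Since the entropy does not depend on the EPT, no EPT has to be transformed into another.

\subsection{Organization}

Section 2 fixes notation and recalls how an EPT is restricted to a subtree. Section 3 proves the theorem. Neither section relies on any cited result. Section 4 comments on tightness, on zero weights and on what remains open.

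\section{Preliminaries}

\subsection{Basic notions}

Throughout, $G$ is a tree in which every vertex $v$ has a positive real weight $w_v$, as in \cite{CJLM14}. Unweighted trees are the case $w_v=1$. A \emph{subtree} $S$ of $G$ is a nonempty connected subgraph. It inherits the weights, and we write $w(S)=\sum_{v\in V(S)}w_v$.

The \emph{sides} of an edge $e$ are the two components of $G\setminus e$. An edge is \emph{balanced} if it minimizes the weight of the heavier side among all edges of $G$. Equivalently, it maximizes the weight of the lighter side. Logarithms are in base 2.

\subsection{Edge Partition Trees and EPT-sum}

If $G$ has one vertex, its only EPT is a single leaf, labelled by that vertex. Otherwise an EPT of $G$ consists of a root, labelled by an edge $e$, below which hang an EPT of each side of $e$. An EPT is \emph{balanced} if it is a single leaf, or if its root edge is balanced and the two EPT's below the root are balanced. The balanced EPT's are exactly the possible outputs of the balanced cut algorithm, with ties broken arbitrarily.

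The \emph{search for $v$} in an EPT $T$ is the sequence of edges that label the path from the root to the leaf $v$. We call these edges \emph{queries}, and denote their number by $d_T(v)$.

\begin{definition}[EPT-sum]
For an EPT $T$ of $G$, let $\EPTsum(G,T)=\sum_{v\in V(G)}w_v\,d_T(v)$. The minimum of this quantity over all $T$ is denoted $\EPTsum(G)$.
\end{definition}

If the root edge of $T$ has sides $X$ and $Y$, and $T_X$ and $T_Y$ are the EPT's below the root, then
\begin{equation}\label{eq:rec}
\EPTsum(G,T)=w(G)+\EPTsum(X,T_X)+\EPTsum(Y,T_Y).
\end{equation}

A searcher who knows that the hidden vertex lies in a subtree can skip all queries outside that subtree. Formally:

\begin{remark}\label{obs:restrict}
Let $T$ be an EPT of $G$ and $S$ a subtree of $G$. There is an EPT $T|_S$ of $S$ in which the search for each $v\in V(S)$ is its search in $T$ with the queries outside $E(S)$ deleted.
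\end{remark}
\begin{proof}
Use induction on $|V(G)|$; a single vertex is trivial. Let the root edge $f$ of $T$ have sides $G_1,G_2$, with EPT's $T_1,T_2$. If $f\notin E(S)$, then $S$ lies in one side $G_i$, and we take $T_i|_S$. If $f\in E(S)$, its sides in $S$ are $S\cap G_1$ and $S\cap G_2$, and we hang $T_1|_{S\cap G_1}$ and $T_2|_{S\cap G_2}$ below a root labelled $f$.
\end{proof}

\section{Balanced EPT's are within a Factor 1.5 of the Optimum}

We first show that the optimum pays for one side of a balanced cut.

\begin{lemma}\label{lem:heavy}
If $e$ is a balanced edge of $G$ with sides $X$ and $Y$, then
$$\EPTsum(G)\ \geq\ \EPTsum(X)+\EPTsum(Y)+w(X).$$
\end{lemma}
\begin{proof}
Let $T$ be an optimal EPT of $G$. For a vertex $v$, let $s(v)$ be the number of queries in its search that are not edges of its own side, $X$ or $Y$. By Observation~\ref{obs:restrict},
$$\EPTsum(G)=\EPTsum(X,T|_X)+\EPTsum(Y,T|_Y)+\sum_{v\in V(G)}w_v\,s(v),$$
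so it suffices to show that the last sum is at least $w(X)$.

Follow the search for some vertex of $Y$ for as long as it queries edges of $X$, and let these queries be $f_1,\ldots,f_k$, where $k\geq 0$. One side of $f_i$ contains $Y$ and both endpoints of $e$, so it is strictly heavier than $Y$. The other side, $P_i$, therefore satisfies
$$w(P_i)\leq w(Y),$$
since otherwise both sides of $f_i$ would be heavier than $Y$, and $e$ would not be balanced.

After these $k$ queries, the subtree left to search is $G$ with $P_1,\ldots,P_k$ removed. It contains $Y$ and $e$. In particular there is a next query, and by the choice of $k$ it is not an edge of $X$. The searches for all vertices of this subtree begin with the same $k+1$ queries. Hence $s(v)\geq k$ for every $v$ in $Y$, and $s(v)\geq 1$ for every $v$ in $X$ outside $P_1,\ldots,P_k$. This gives
\[
\sum_{v\in V(G)}w_v\,s(v)\ \geq\ k\,w(Y)+w(X)-\sum_{i=1}^k w(P_i)\ \geq\ w(X).\qedhere
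\]
\end{proof}

The other side will be paid for by the entropy.

\begin{definition}[Entropy]
The \emph{entropy} of $G$ is $H(G)=\sum_{v\in V(G)}w_v\log\bigl(w(G)/w_v\bigr)$.
\end{definition}

\begin{lemma}\label{lem:light}
If an edge of $G$ has sides $X$ and $Y$ with $w(X)\geq w(Y)$, then
$$2w(Y)\ \leq\ H(G)-H(X)-H(Y)\ \leq\ w(G).$$
Moreover, $H(G)\leq\EPTsum(G)$ for every tree $G$.
\end{lemma}
\begin{proof}
Put $p=w(Y)/w(G)\leq\frac12$ and $h(p)=-p\log p-(1-p)\log(1-p)$. By the definition of $H$,
$$H(G)-H(X)-H(Y)=w(X)\log\frac{w(G)}{w(X)}+w(Y)\log\frac{w(G)}{w(Y)}=w(G)\,h(p).$$
The function $h$ is concave, with $h(0)=0$ and maximum $h(\frac12)=1$. Thus $2p\leq h(p)\leq 1$, which proves the two inequalities.

The last claim follows by induction on $|V(G)|$, both quantities being 0 for a single vertex. If $X$ and $Y$ are the sides of the root edge of an optimal EPT, then \eqref{eq:rec} and the induction hypothesis give $\EPTsum(G)\geq w(G)+H(X)+H(Y)\geq H(G)$.
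\end{proof}

\begin{theorem}\label{thm:approx}
The balanced cut algorithm is a 1.5-approximation for EPT-sum on vertex-weighted trees. More precisely, every balanced EPT $T$ of $G$ satisfies
$$\EPTsum(G,T)\ \leq\ \EPTsum(G)+\tfrac12H(G)\ \leq\ \tfrac32\,\EPTsum(G).$$
\end{theorem}
\begin{proof}
The second inequality is the last claim of Lemma~\ref{lem:light}. We prove the first by induction on $|V(G)|$. For a single vertex all terms are 0. Otherwise, let the root edge of $T$ have sides $X$ and $Y$ with $w(X)\geq w(Y)$. By \eqref{eq:rec} and the induction hypothesis,
$$\EPTsum(G,T)\leq\Bigl(w(X)+\EPTsum(X)+\EPTsum(Y)\Bigr)+\tfrac12\Bigl(2w(Y)+H(X)+H(Y)\Bigr).$$
The first bracket is at most $\EPTsum(G)$ by Lemma~\ref{lem:heavy}, and the second is at most $H(G)$ by Lemma~\ref{lem:light}.
\end{proof}

\section{Conclusion}

We have obtained H{\o}gemo's theorem, for weighted and unweighted trees and for any tie-breaking, from one counting argument and the concavity of the entropy function.

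The constant 1.5 is optimal, as shown by Cicalese et al.~\cite{CJLM14}. For the reader's convenience, here is a family that demonstrates it. Join a center $c$ to $k$ legs $c\,u_i\,v_i$. Give $v_i$ weight $2^{-i}$, each $u_i$ weight $2^{-k}$, and $c$ weight $2^{1-k}$. When legs $i,\ldots,k$ remain, leg $i$ is the heaviest leg and carries at most half of the remaining weight, so $cu_i$ is the only balanced edge. The algorithm thus puts $v_i$ at depth $i+1$, and pays at least $\sum_{i=1}^k(i+1)2^{-i}$, which tends to 3. Querying $u_1v_1,\ldots,u_kv_k$ first puts $v_i$ at depth $i$ and every other vertex at depth at most $2k$. This costs at most $2+2k(k+2)2^{-k}$, which tends to 2.

Positivity of the weights cannot be dropped if ties are broken arbitrarily. On a path with $n$ vertices and all its weight at one end, every edge is balanced, and always cutting the edge farthest from that end costs $n-1$ times the optimum. Zero weights can be accommodated by breaking ties as if a sufficiently small $\varepsilon>0$ had been added to every weight. The ratio 1.5 then follows from Theorem~\ref{thm:approx} by letting $\varepsilon\to0$.

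The exact ratio on unweighted trees, which lies between $\frac{65}{58}$ and 1.5 \cite{Hog24}, is not settled here. For such trees $H(G)=n\log n$, so Theorem~\ref{thm:approx} shows that the ratio can approach 1.5 only on trees whose EPT-sum is $(1+o(1))\,n\log n$. It would also be interesting to know whether a similar division of the cost helps when queries have different prices.

\end{document}
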